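\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{quest}{Question}

\def\CP{\mathbf{CP}{}^{2}}
\def\CPb{\overline{\mathbf{CP}}{}^{2}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\SS{S^2\times S^2}
\def\x{\times}
\def\sm{\smallsetminus}
\def\bd{\partial}
\def\SW{\mathrm{SW}}

\title[Dissolving and nullhomologous surgery]{Dissolving and nullhomologous surgery\\ on standard $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, outside a strip of bounded width along the Bogomolov--Miyaoka--Yau line, every standard simply connected $4$-manifold with $b^+$ odd and $c_1^2\ge0$ contains a single nullhomologous torus whose surgeries give infinitely many irreducible smooth structures, one of them symplectic. The key step is a bound, independent of size, on the number of stabilizations needed to dissolve a family of symplectic manifolds built from a ball quotient. There is a weaker result for $b^+\equiv2\pmod 4$.
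\end{abstract}
\maketitle

\section{Introduction}

Exotic smooth structures on a simply connected $4$-manifold are usually assembled from pieces that bear no visible relation to the familiar structure. A classification would have to explain how they are reached from the familiar one. Fintushel and Stern \cite{Pin} raise this issue in connection with the following conjecture.

\begin{conj}
Every simply connected smooth $4$-manifold with $b^+\ge1$ is homeomorphic to infinitely many pairwise nondiffeomorphic smooth $4$-manifolds.
\end{conj}

They propose to find the exotic copies by surgery on nullhomologous tori in the given manifold. They do so for $\CP\#\,k\,\CPb$ with $2\le k\le7$ and $k=9$, and in \cite{One} they show that one torus is enough for $k=3$. Here we carry out their program for $b^+>1$, for spin and nonspin manifolds, and for signatures of both signs.

Call a $4$-manifold {\em standard} if it is a connected sum of copies of $\CP$ and $\CPb$, or of copies of $\SS$ and of the $K3$ surface with one fixed orientation. Put $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$. We prove that there is a constant $C$ such that every standard manifold with $b^+$ odd and
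\[ 0\le c_1^2\le 9\chi_h-C \]
contains a single nullhomologous torus whose surgeries give infinitely many irreducible smooth structures, one of them symplectic. The parity condition and the first inequality are necessary for the last conclusion. The second inequality, with $C=0$, is the conjectured symplectic Bogomolov--Miyaoka--Yau inequality. Giving up irreducibility and allowing the torus to vary, we find that $m\,\CP\#\,n\,\CPb$ has infinitely many smooth structures, each one nullhomologous surgery away from the standard one, whenever $m\ge3$, $4\nmid m$ and $n\ge m/2+C$. (See Theorem~\ref{main}.)

Infinite exotic families are known on many of these manifolds. For negative signature see Akhmedov and Park \cite{AP} and Park and Szab\'o \cite{PS}; for signature zero see Baykur \cite{Ba}; and for positive signature see \cite{St,Ni,JP,ASY,FHP} and the references there. In those constructions the final surgery takes place in a manifold that is already exotic. Baykur and Sunukjian \cite{BS} join any two homeomorphic simply connected $4$-manifolds by torus surgeries, but they use a sequence of them, passing through manifolds with $b_1>0$.

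Our starting point is that the link surgery manifolds of \cite{KL} for the twisted Whitehead links all come from one torus in a connected sum $Y_1\#Y_2\#(\SS)$. The problem is to recognize this sum as standard. If $Y_2$ is a large elliptic surface, then $Y_2\#(\SS)$ has many $\SS$ summands, and by Wall's theorem enough such summands make $Y_1$ standard. However, each summand obtained in this way moves us further from the line $c_1^2=9\chi_h$, and Wall's theorem does not say how many are needed.

We therefore choose the manifolds $Y_1$ to be periodic. Each consists of two caps and a chain of copies of a piece cut from a ball quotient, together with torus sums from a finite list. The repeated piece contributes nothing to $9\chi_h-c_1^2$. Its copies can be dissolved one after another using the same stabilizations over again, so one number of stabilizations works for the entire family.

Several of the ingredients are borrowed. The Whitehead link construction is a two-component version of the example in \cite[\S3]{Pin}, and the stabilization lemma is the argument of Wall \cite{W} in the relative form of Kreck \cite{Kr}. Our ball quotient covers the Cartwright--Steger surface. Rito and Roulleau \cite{RR} used the order three automorphism of that surface, as we do, to obtain a sequence of surfaces on the line $c_1^2=9\chi_h-18$.

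We fall short of the conjecture. We prove nothing about manifolds having no orientation to which Theorem~\ref{main} applies, such as the definite ones or those with $b^+$ and $b^-$ both divisible by $4$. We do not settle the case $\CP\#\,8\,\CPb$ left open in \cite{Pin}, and our constant $C$ is not explicit.

\section{Surgery on the Whitehead link}\label{White}

All manifolds are smooth and oriented, and diffeomorphisms and symplectic forms respect orientations. We use Gompf's symplectic sum \cite{G95}. For a sum along surfaces of genus $g$ and square zero, $\chi_h$ and $c_1^2$ are the sums of those of the pieces, increased by $g-1$ and $8(g-1)$ respectively. If both pieces are spin, the framing of the gluing can be chosen so that a given spin structure on one side extends over the sum \cite[Prop.~1.2]{G95}, and this choice matters only mod $2$.

We also use Usher's theorem \cite{U}. A sum along surfaces of positive genus is minimal provided that neither complement contains a symplectic sphere of square $-1$, and neither surface is a section of an $S^2$-bundle.

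A {\em block} is a pair $(Y,T)$, where $Y$ is a closed symplectic $4$-manifold and $T$ is a symplectic torus of square zero whose complement is simply connected and contains no symplectic sphere of square $-1$. The elliptic surface $E(n)$ with a regular fiber is a block for each $n\ge1$.

Throughout, $H$ denotes either $\SS$ or $\CP\#\CPb$.

\begin{thm}\label{family}
Let $(Y_1,T_1)$ and $(Y_2,T_2)$ be blocks. For either choice of $H$, the manifold $X_0=Y_1\#Y_2\#H$ contains a nullhomologous torus $\Lambda$ whose $1/k$-surgeries $X_k$, $k\ge1$, are homeomorphic to $X_0$, irreducible, and pairwise nondiffeomorphic. The manifold $X_1$ is minimal and symplectic, and $X_k$ admits no symplectic structure for $k\ge2$.
\end{thm}

\begin{proof}
Write the Borromean rings as $L_0\cup\gamma$, where $L_0$ is a two-component unlink. Performing $1/k$-surgery on $\gamma$ turns $L_0$ into a twisted Whitehead link $L_k\subset S^3$, with exterior $E_k$. All linking numbers vanish, so meridians and longitudes are preserved. Choose identifications $\nu T_i\cong S^1\x S^1\x D^2$ and form
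\[ X_k=(Y_1\sm\nu T_1)\cup(S^1\x E_k)\cup(Y_2\sm\nu T_2). \]
On the $i$th boundary component, the first circle is glued to the $S^1$ factor, the second circle to the meridian of the $i$th link component, and $\bd D^2$ to its longitude. The torus $\Lambda=S^1\x\gamma\subset X_0$ is nullhomologous, because $\gamma$ bounds a surface in $E_0$. The manifold $X_k$ is the result of $1/k$-surgery on $\Lambda$ along the longitude of $\gamma$.

We first identify $X_0$. The exterior $E_0$ is a connected sum of two solid tori. Hence $X_0$ is obtained by removing a neighborhood of a framed circle from each $Y_i$ and gluing along $S^1\x S^2$. As $Y_i$ is simply connected, the complement of the circle is $Y_i\#(D^2\x S^2)$. So $X_0$ is the connected sum of $Y_1$, $Y_2$ and an $S^2$-bundle over $S^2$. Twisting the trivialization of $\nu T_1$ once along the first circle changes the framing by the generator of $\pi_1SO(3)$. We may therefore arrange that the bundle is $H$.

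The group $\pi_1(S^1\x E_k)$ is normally generated by boundary curves, so each $X_k$ is simply connected. The Euler characteristic and signature do not depend on $k$. A spin structure on $\bd(S^1\x E_k)$ extends over $S^1\x E_k$ exactly when it bounds on both longitudes and agrees on the two copies of the $S^1$ factor. This condition is also independent of $k$. By Freedman's theorem, $X_k$ is homeomorphic to $X_0$.

The Whitehead link $L_1$ is fibered. Zero-surgery on it gives a torus bundle $M$ over the circle, in which the cores of the surgery are sections. Thus $X_1$ is the symplectic sum of $Y_1$, the aspherical manifold $S^1\x M$, and $Y_2$ along tori. It is minimal by Usher's theorem. Let $K$ be its canonical class. Since $b^+\ge3$, Taubes' theorem \cite{T1} gives $\SW_{X_1}(K)=\pm1$.

Each $H_2(X_k)$ is identified isometrically with the quotient of $H_2(X_0\sm\Lambda)$ by the radical of its intersection form. By the formula of Morgan, Mrowka and Szab\'o \cite{MMS}, in the form used in \cite{San}, the number $\SW_{X_k}(\kappa)$ is an affine function of $k$ for each characteristic class $\kappa$. The invariants of the connected sum $X_0$ vanish. Hence
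\begin{equation}\label{linear}
\SW_{X_k}=k\cdot\SW_{X_1}.
\end{equation}
The greatest common divisor of the Seiberg--Witten invariants of $X_k$ is therefore $k$. This distinguishes the $X_k$, and by Taubes' theorem it excludes symplectic structures for $k\ge2$.

For irreducibility we follow Kotschick \cite{Ko}. In any connected sum decomposition of $X_k$, one summand is negative definite, since $\SW_{X_k}\ne0$. Suppose this summand is not a homotopy sphere. By Donaldson's theorem it carries a class $\epsilon$ of square $-1$, and by the blowup formula the basic classes of $X_k$ are invariant under reflection in $\epsilon$. By \eqref{linear}, so are those of $X_1$. Choose the sign of $\epsilon$ so that $K\cdot\epsilon=-a<0$. Then $K-2a\epsilon$ is a basic class of $X_1$. By \cite{T2}, the class $a\epsilon$ is represented by a union of disjoint symplectic surfaces with multiplicities, in which every component of negative square is a sphere of square $-1$. Since $(a\epsilon)^2<0$, such a sphere exists. This contradicts the minimality of $X_1$.
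\end{proof}

\section{Stabilizing manifolds with boundary}\label{Stab}

We need the following diffeomorphisms, due to Mandelbaum, Moishezon and Gompf; see \cite{Mo,G91,GS}:
\begin{gather}
E(n)\#\CP\cong 2n\,\CP\#(10n-1)\,\CPb, \label{mm}\\
E(2n)\#(\SS)\cong n\,K3\,\#\,n(\SS),\qquad K3\#\overline{K3}\cong22(\SS).\label{gompf}
\end{gather}
It follows that a connected sum of standard spin manifolds is standard, as is the sum of $K3$ with a standard manifold having a $\CP$ summand. A standard manifold is determined by $b^+$, $b^-$ and the parity of its form.

\begin{lem}\label{stable}
Let $A$ and $A'$ be compact simply connected $4$-manifolds with the same connected or empty boundary, the same Euler characteristic, and the same signature.
\begin{enumerate}
\item[(a)] For $H=\CP\#\CPb$ there is an $N$ such that $A\#NH\cong A'\#NH$ relative to the boundary.
\item[(b)] The same holds for $H=\SS$ if $A$ and $A'$ are spin and their spin structures agree on the boundary.
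\end{enumerate}
\end{lem}

\begin{proof} (cf.\ \cite{W,Kr})
The closed manifold $A\cup\overline{A'}$ has signature zero, so it bounds, and in case (b) it bounds a spin manifold. Regard the bounding manifold as a relative cobordism from $A$ to $A'$. After surgery on circles it is simply connected, and after trading handles it has handles of index $2$ and $3$ only. Its middle level is obtained from either end by adding $S^2$-bundles over $S^2$. The two numbers of summands agree, because the Euler characteristics do. In case (b) the bundles are trivial. In case (a), add one more copy of $H$; in its presence the two bundles are interchangeable.
\end{proof}

In particular, every closed simply connected $4$-manifold becomes standard after adding enough copies of $H$, where $H=\SS$ is allowed if the manifold is spin.

\section{A periodic family of fibrations}\label{Per}

Let $S=\Pi\backslash\mathbf B^2$ be the Cartwright--Steger surface \cite{CS}, a compact quotient of the complex ball. We use three facts about it.

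\begin{enumerate}
\item[(S1)] The Albanese map of $S$ is a fibration over an elliptic curve, and all of its fibers are reduced. The surface has an automorphism of order three that fixes three points of the base. Over one of these, its fixed points are three points of type $\frac13(1,2)$ \cite[Main Theorem]{CKY}.
\item[(S2)] The three invariant fibers are smooth \cite{KY,Ri}; see also \cite[Theorem~4.2]{SS}.
\item[(S3)] The preimage of $\Pi$ in any connected cover of $PU(2,1)$ is residually finite \cite[Theorem~1.1 and the comment following it]{ST}.
\end{enumerate}

Put $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$.

\begin{lem}\label{cover}
There is a compact spin ball quotient $S'$ with a fibration $S'\to E$ having connected reduced fibers, and an automorphism $\tau$ of order three covering multiplication by $\omega$. The fiber over $0\in E$ is smooth and contains fixed points of $\tau$, all of type $\frac13(1,2)$.
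\end{lem}

\begin{proof}
By (S3), a finite index subgroup $\Pi'\subset\Pi$ lifts to the connected double cover of $PU(2,1)$. The unitary frame bundle of $S'=\Pi'\backslash\mathbf B^2$ is $\Pi'\backslash PU(2,1)$. The connected double cover of $U(2)$ is the pullback of $\mathrm{Spin}(4)$, so the lift gives $S'$ a spin structure.

Let $\Gamma$ be the lattice generated by $\Pi$ and a lift of the automorphism in (S1). Shrinking $\Pi'$, we may take it normal in $\Gamma$. Choose a point of the ball lying over a fixed point of type $\frac13(1,2)$. Its stabilizer in $\Gamma$ has order three, and a generator induces an automorphism $\tau$ of $S'$.

The Albanese fibers of $S$ are reduced. Hence the Stein factorization of the induced map on $S'$ is an unramified cover of the Albanese curve, and so is again elliptic. Take the image of the chosen point as its origin. Then $\tau$ acts on this curve by a rotation of order three, so the curve is $E$, and after replacing $\tau$ by its inverse if necessary the rotation is $\omega$. The fiber over $0$ is an unramified cover of the fiber singled out in (S1). The remaining statements follow from (S1) and (S2).
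\end{proof}

Let $g\ge2$ be the genus of the fibers of $S'\to E$.

\begin{prop}\label{periodic}
There are spin projective surfaces $V_k$, $k\ge0$, with genus $g$ fibrations over $S^2$, such that:
\begin{enumerate}
\item[(a)] every fiber has a component of multiplicity one;
\item[(b)] $V_k=D\cup P\cup\dots\cup P\cup D'$, with $k$ copies of $P$ glued along a fixed $3$-manifold $M$, where $D$ and $D'$ fiber over disks, $P$ fibers over an annulus, and none of these pieces depends on $k$;
\item[(c)] $e(P)=3v$ and $\sigma(P)=v$ for some positive integer $v$ divisible by $16$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the hexagon in $\C$ with vertices
\[ 0,\quad \omega,\quad \omega-k-1,\quad -k-2,\quad \bar\omega-k-1,\quad \bar\omega. \]
All its angles are $2\pi/3$. Glue the two sides at $0$ by a rotation about $0$, the two sides at $-k-2$ by a rotation about $-k-2$, and the two horizontal sides by the translation $\omega-\bar\omega$. The result is a flat sphere with cone angles $2\pi/3$, $2\pi/3$, $4\pi/3$, $4\pi/3$. Let $B_k$ be its double cover branched at the last two cone points. This is a sphere with four cone points of angle $2\pi/3$ and two of angle $8\pi/3$.

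The gluing maps lie in $\Z[\omega]\rtimes\langle\omega\rangle$, and all the vertices lie in $\Z[\omega]$. So the rotational holonomy defines a $\Z_3$-cover $\widetilde B_k\to B_k$, branched at the six cone points, and the coordinate on $\C$ defines an equivariant holomorphic map $\widetilde B_k\to E$. This map takes the six fixed points to $0$, four with local degree $1$ and two with local degree $4$. It is unramified elsewhere.

The fiber product $\widetilde V_k=S'\x_E\widetilde B_k$ is smooth, since the fiber over $0$ is smooth. Its canonical class is the pullback of that of $S'$ plus $3F_1+3F_2$, where $F_1$ and $F_2$ are the two ramified fibers. These fibers are homologous, so $\widetilde V_k$ is spin.

Now let $\Z_3$ act diagonally. Near a fixed point in $S'$ there are coordinates $(x,t)$, with $t$ a coordinate on $E$, in which the action is $(x,t)\mapsto(\omega^2x,\omega t)$. In $\widetilde V_k$ we have $t=s$ or $t=s^4$, and in both cases the action is $(x,s)\mapsto(\omega^2x,\omega s)$. Thus $\widetilde V_k/\Z_3$ has only $A_2$ singularities. Let $V_k$ be its minimal resolution, which fibers over $B_k$.

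The smooth locus of the quotient has a spin cover of odd degree, so it is spin. A neighborhood of each exceptional $A_2$ chain is spin, and its boundary has a unique spin structure. Hence $V_k$ is spin.

Each of the six special fibers contains a fixed point. The image of the curve $x=0$ gives a local section there, so that fiber has a component of multiplicity one. The other fibers are fibers of $S'$, and are reduced. This proves (a).

For (b), cut $B_k$ along the preimages of the lines $\mathrm{Re}\,z=-\frac12-\eta-j$, $0\le j\le k$. Here $\eta\in(0,1)$ is chosen so that the lines miss the critical values. We obtain two disks and $k$ annuli. Translation by $-1$ identifies consecutive annuli together with the fibrations over them, and it identifies the end pieces for different $k$.

Finally, gluing the two ends of $P$ to each other gives the pullback of $S'$ to $\C/\langle1,2(\omega-\bar\omega)\rangle$. This is a spin ball quotient. So its Euler characteristic is three times its signature $v$, and $16$ divides $v$ by Rokhlin's theorem. Novikov additivity gives (c).
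\end{proof}

Each copy of $P$ thus adds $(v,9v)$ to $(\chi_h,c_1^2)$.

\section{Blocks and their fundamental groups}\label{Blocks}

For $n\ge2$, view $E(n)$ as the fiber sum of $E(1)$ and $E(n-1)$. Choose the fibration to have a section $s$, and a reducible fiber with a sphere component $\Theta$ meeting $s$ once. The neck contains a Lagrangian rim torus $R$. Matching vanishing cycles on the two sides give a sphere $\Theta'$ meeting $R$ once. We may keep $R\cup\Theta'$ disjoint from $s$, from $\Theta$, and from two chosen regular fibers. As $R$ is homologically essential, a small perturbation of the symplectic form makes it symplectic \cite[Lemma~1.6]{G95}. We build four manifolds from this configuration.

\subsection*{The block $G$}
Rationally blow down the section of $E(4)$, which has square $-4$. The result $G$ is symplectic, with $(\chi_h,c_1^2)=(4,1)$. The spheres $\Theta$ and $\Theta'$ show that $E(4)\sm(s\cup R)$ is simply connected. The fundamental group of the rational ball is carried by its boundary, so $G\sm R$ is simply connected too. The only basic classes of $G$ are $\pm K$ \cite{Rat}, and $(2K)^2\ne-4$, so $G$ is minimal. Thus $(G,R)$ is a block.

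\subsection*{The manifolds $U_h$}
For $h\ge2$, perform knot surgery \cite{KL} on one of the chosen fibers of $K3=E(2)$, using a fibered knot of genus $h-1$. The result $U_h$ is symplectic and homeomorphic to $K3$. The section becomes a symplectic surface of genus $h-1$ and square $-2$. Resolving its intersection with the other chosen fiber gives a symplectic surface $\Sigma$ of genus $h$ and square zero, disjoint from $R$. Again $\Theta$ and $\Theta'$ show that
\begin{equation}\label{sc}
\pi_1\bigl(U_h\sm(\Sigma\cup R)\bigr)=1.
\end{equation}

\subsection*{The block $J$}
Let $J$ be a spin symplectic sum of two copies of $U_2$ along $\Sigma$. Then $(\chi_h,c_1^2)=(5,8)$. By \eqref{sc}, $J$ with one of its two rim tori is a block.

\subsection*{The blocks $W_k$}
Let $W_k$ be a spin symplectic sum of $U_g$ and $V_k$, along $\Sigma$ and a regular fiber $F\subset D$. Let $Z_k$ be a spin symplectic sum of $W_k$ and $K3$, along $R$ and an elliptic fiber. Since only the framings mod $2$ matter, we choose both gluings from a fixed finite set. Then
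\[ Z_k=L\cup P\cup\dots\cup P\cup D', \]
where $L$ contains $U_g\sm\nu(\Sigma\cup R)$ and the $K3$ piece, and belongs to a finite set of manifolds independent of $k$. Write $L_j$ for the union of $L$ and the first $j$ copies of $P$.

\begin{lem}\label{pi1}
The pair $(W_k,R)$ is a block. The manifolds $Z_k$ and $L_j$ are simply connected.
\end{lem}

\begin{proof}
Suppose a fibration has connected fibers, each with a component of multiplicity one. By Nori's lemma \cite[Lemma~1.5]{No}, the sequence $\pi_1(\text{fiber})\to\pi_1(\text{total space})\to\pi_1(\text{base})\to1$ is exact. Apply this to $V_k\sm\nu F$, and to the union of $D\sm\nu F$ with $j$ copies of $P$. The bases are a disk and an annulus. In both cases $\pi_1(\bd\nu F)$ maps onto the fundamental group. This group dies in $U_g\sm(\Sigma\cup R)$ by \eqref{sc}. The complement of a fiber in $K3$ is simply connected as well, so van Kampen's theorem gives the assertions about $\pi_1$. Being spin, $W_k$ contains no sphere of square $-1$.
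\end{proof}

\section{Exotic $4$-manifolds with $b^+$ odd}\label{Odd}

We treat the two types together. In the {\em spin case}, let $H=\SS$ and $\mathcal B=\{K3,J\}$. In the {\em nonspin case}, let $H=\CP\#\CPb$ and $\mathcal B=\{E(1),G\}$.

Let $\mathcal Y$ be the family of manifolds obtained from a central $K3$ surface by the following operations on distinct regular fibers:
\begin{itemize}
\item any number of symplectic sums with blocks in $\mathcal B$;
\item any number of knot surgeries using the trefoil;
\item at most one sum with a block $W_k$, glued as in the definition of $Z_k$.
\end{itemize}
We fix one gluing for each block in $\mathcal B$. In the spin case we choose it so that the spin structure of the central $K3$ extends. Every $Y\in\mathcal Y$, with a further fiber of the central $K3$, is a block. Indeed, $Y$ is minimal by Usher's theorem. The fundamental group of the complement of the fibers in $K3$ is generated by their meridians, whose product is trivial, and each operation kills the meridian of the fiber that it uses.

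\subsection{Dissolving the family}

\begin{prop}\label{dissolve}
There is an integer $N\ge1$ such that $Y\#NH$ is standard for every $Y\in\mathcal Y$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{stable} to a finite list of pairs, and let $N$ be the largest of the resulting numbers.

First we remove the operations of the first two kinds. Let $A_0$ be the part of the central $K3$ over a disk that contains all the critical values and none of the points used in the operations. Enlarge the disk to include one point at which such an operation is performed, and let $A$ be the part of $Y$ over the enlarged disk. Both $A_0$ and $A$ are simply connected, and their boundaries are identified by the fibration. In the spin case their spin structures agree there.

For a sum with $B\in\mathcal B$, let $Q$ be a standard manifold with $e(Q)=e(B)+2$ and $\sigma(Q)=\sigma(B)$, spin in the spin case and nonspin otherwise. (For $K3$ and $J$ these are $K3\#(\SS)$ and $2\,K3\#4(\SS)$.) For a knot surgery let $Q=S^4$. Then Lemma~\ref{stable} gives
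\[ A\#NH\cong A_0\#Q\#NH \]
relative to the boundary. There are only three possibilities for $A$, so one value of $N$ serves for all of them. Hence $Y\#NH\cong Y'\#Q\#NH$, where $Y'\in\mathcal Y$ has one operation fewer. The summand $NH$ is still present and can be used again. By induction, $Y\#NH$ is the connected sum of $NH$, standard manifolds, and either $K3$ or some $Z_k$.

Next we shorten $Z_k$. Let $r$ be the number of spin structures on $M$, and suppose that $k\ge r$. The manifolds $L_0,\dots,L_r\subset Z_k$ are spin, and they are simply connected by Lemma~\ref{pi1}. So each induces a well-defined spin structure on its boundary $M$. Two of them, say $L_i$ and $L_j$ with $i<j$, induce the same structure.

Put $u=(j-i)v$, and let $Q$ be a standard manifold of the appropriate type with $e(Q)=3u+2$ and $\sigma(Q)=u$. In the spin case this is
\[ Q=\tfrac{u}{16}\,\overline{K3}\ \#\ \tfrac{13u}{16}\,(\SS). \]
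By Proposition~\ref{periodic}(c) and Lemma~\ref{stable}, we have $L_j\#NH\cong L_i\#Q\#NH$ relative to the boundary. There are only finitely many triples $(L,i,j)$ with $j\le r$, so again one value of $N$ serves for all of them. Attaching the rest of $Z_k$ gives
\[ Z_k\#NH\cong Z'\#Q\#NH, \]
where $Z'$ has the same caps as $Z_k$ and $j-i$ fewer copies of $P$. It is spin, because the boundary spin structures of $L_i$ and $L_j$ agree. We can therefore repeat this step until fewer than $r$ copies of $P$ remain.

We are left with finitely many closed simply connected manifolds. After increasing $N$ once more, each of them becomes standard on adding $NH$. The other summands are standard and of the same type, so the whole sum is standard.
\end{proof}

Fix such an $N$. By \eqref{mm} and \eqref{gompf}, $E(2N)\#H$ is the connected sum of $NH$ and a standard manifold of the same type. Therefore
\begin{equation}\label{std}
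Y\#E(2N)\#H\ \text{ is standard for every } Y\in\mathcal Y.
\end{equation}
This manifold has $\chi_h=\chi_h(Y)+2N$ and $c_1^2=c_1^2(Y)$. It is spin exactly in the spin case.

\subsection{Filling in the lattice points}

\begin{thm}\label{odd}
There is a constant $C_0$ with the following property. Let $\chi$ and $c$ be integers with $0\le c\le9\chi-C_0$, and in the spin case assume $c\equiv8\chi\pmod{16}$. Then the standard manifold $X$ of the given type with $(\chi_h,c_1^2)=(\chi,c)$ has the form \eqref{std}. Consequently $X$ contains a nullhomologous torus whose $1/k$-surgeries have all the properties listed in Theorem~\ref{family}.
\end{thm}

\begin{proof}
Let $(\chi_0,c_0)$ be the invariants of the manifold \eqref{std} for $Y=Z_0$. Put $\delta=9\chi-c$ and $\delta_0=9\chi_0-c_0$. Replacing $Z_0$ by $Z_k$ adds $(vk,9vk)$ to the invariants.

{\em The nonspin case.} Suppose that $c\ge c_0$, and write $c-c_0=9vk+j$ with $k\ge0$ and $0\le j<9v$. Form $Y$ using $W_k$, together with $j$ copies of $G$ and
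\[ i=\chi-\chi_0-vk-4j \]
copies of $E(1)$. Since $9i=\delta-\delta_0-35j$ and $j$ is bounded, we have $i\ge0$ when $C_0$ is large. If $0\le c<c_0$, omit $W_k$, and use $c$ copies of $G$ and $\chi-2-2N-4c$ copies of $E(1)$. This last number is also nonnegative when $C_0$ is large, because $9\chi\ge C_0$.

{\em The spin case.} Here $c$, $c_0$ and $v$ are divisible by $8$. Suppose that $c\ge c_0$, and write $c-c_0=9vk+8j$ with $k\ge0$ and $0\le8j<9v$. Form $Y$ using $W_k$, together with $j$ copies of $J$ and
\[ i=\tfrac12(\chi-\chi_0-vk-5j) \]
copies of $K3$. The congruences $c\equiv8\chi$, $c_0\equiv8\chi_0$ and $v\equiv0\pmod{16}$ show that $i$ is an integer. Since $18i=\delta-\delta_0-37j$, it is nonnegative when $C_0$ is large. If $0\le c<c_0$, omit $W_k$, and use $c/8$ copies of $J$ and $\frac12(\chi-2-2N-5c/8)$ copies of $K3$. This is again a nonnegative integer when $C_0$ is large.

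In every case the manifold \eqref{std} is standard, with the required invariants and type. Apply Theorem~\ref{family} with $Y_1=Y$ and $Y_2=E(2N)$.
\end{proof}

\section{More exotic manifolds}\label{More}

\subsection{Negative $c_1^2$}\label{neg}
Let $X$ be standard and nonspin, with $b^+=2\chi-1\ge3$ and $c_1^2<0$. Apply Theorem~\ref{family} with $Y_1=E(1)$, $Y_2=E(\chi-1)$ and $H=\CP\#\CPb$. By \eqref{mm}, the manifold $X_0$ is standard, and it has $c_1^2=0$. So $X$ is a blowup of $X_0$, and we perform the blowups away from $\Lambda$. By the blowup formula, the greatest common divisor of the Seiberg--Witten invariants of the $1/k$-surgery is still $k$. Thus $\Lambda\subset X$ gives infinitely many smooth structures, and the first of them is symplectic.

\subsection{The case $b^+\equiv2\pmod4$}\label{even}
Here we use the stable cohomotopy invariant. We need Bauer's theorem \cite{Bau} in the following form. Let $X'$ be simply connected with $b^+\equiv3\pmod4$, and let $\kappa$ be a class with $\kappa^2=c_1^2(X')$ for which $\SW_{X'}(\kappa)$ is odd. Then the class $(\kappa,0)$ on $X'\#K3$ has nonzero stable cohomotopy invariant. On any one manifold, only finitely many classes have this property \cite{IL}.

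\begin{prop}\label{eventhm}
Let $X'$ be a standard manifold with $b^+\equiv3\pmod4$ to which Theorem~\ref{odd} or \S\ref{neg} applies. Then $X=X'\#K3$ is standard. Infinitely many pairwise nondiffeomorphic manifolds homeomorphic to $X$ are each obtained by surgery on one nullhomologous torus in $X$.
\end{prop}

\begin{proof}
That $X$ is standard was noted in \S\ref{Stab}. Repeat the construction of the torus in $X'$, after first performing $j$ trefoil surgeries on regular fibers in $Y_1$. The manifold $X_0$ is still standard. In the setting of Theorem~\ref{odd} this follows from \eqref{std}, since $\mathcal Y$ allows these surgeries. In the setting of \S\ref{neg} it follows because knot surgery on $E(1)$ is undone by adding $\CP\#\CPb$ \cite{Au,Ak}. We thus obtain nullhomologous tori $\Lambda_j\subset X'$.

Let $X'_j$ be the symplectic manifold given by $+1$-surgery on $\Lambda_j$. It is the result of $j$ trefoil surgeries on $X'_0$, along parallel fibers $F$ in a cusp neighborhood. By \cite{KL},
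\[ \SW_{X'_j}=(t-1+t^{-1})^j\cdot\SW_{X'_0},\qquad t=\exp(2[F]). \]
The right side is nonzero mod $2$ by Taubes' theorem. Its restriction to some coset of $2\Z[F]$ is therefore a nonzero polynomial mod $2$ of breadth at least $2j$ in $t$. So $X'_j$ has two classes with odd invariant that differ by $q[F]$, for some $q\ge4j$. Both have square $c_1^2$, since symplectic manifolds have simple type \cite{T2}.

By Bauer's theorem, $X'_j\#K3$ has two classes with nonzero stable cohomotopy invariant whose difference is nonzero and has divisibility at least $4j$. The largest such divisibility is a finite diffeomorphism invariant. Hence the manifolds $X'_j\#K3$ fall into infinitely many diffeomorphism types. Each is obtained by surgery on $\Lambda_j\subset X'\#K3$.
\end{proof}

\subsection{The main theorem}
Adding a $K3$ summand raises $b^+$ by $3$, lowers $c_1^2$ by $4$, and raises $9\chi_h-c_1^2$ by $35/2$. So, with $C=C_0+18$, Theorem~\ref{odd}, \S\ref{neg} and Proposition~\ref{eventhm} combine to give the following.

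\begin{thm}\label{main}
There is a constant $C$ with the following property. Let $X$ be a standard simply connected $4$-manifold with $b^+\ge3$, $b^+\not\equiv0\pmod4$, and $c_1^2\le9\chi_h-C$. If $X$ is spin, assume also that $c_1^2\ge0$.
\begin{enumerate}
\item Infinitely many pairwise nondiffeomorphic manifolds homeomorphic to $X$ are each obtained by surgery on one nullhomologous torus in $X$.
\item If $b^+$ is odd, they can be taken to be the $1/k$-surgeries, $k\ge1$, on a single torus.
\item If $b^+$ is odd and $c_1^2\ge0$, these surgeries are all irreducible. The first is a minimal symplectic manifold, and the others admit no symplectic structure.\qed
\end{enumerate}
\end{thm}

\section{Final remarks}

The constant $C$ is ineffective because Lemma~\ref{stable} is. An explicit stabilization bound for the finitely many pieces in Proposition~\ref{dissolve}, together with an explicit spin cover of the Cartwright--Steger surface, would make it effective.

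The proof of Proposition~\ref{dissolve} uses periodicity only to ensure that the same few pieces occur again and again. It would be interesting to know whether a bound on the fiber genus can take its place.

\begin{quest}
For each $g$, is there an $N$ such that every simply connected genus $g$ Lefschetz fibration over $S^2$ becomes standard after connected sum with $N$ copies of $\SS$?
\end{quest}

\end{document}
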